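\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\PD}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Bistatic SAR with arbitrary trajectories]{Paired Lagrangian Normal Operators in Bistatic Radar Imaging with Arbitrary Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the linearized scattering operator, of order $m$, for a bistatic synthetic aperture radar whose transmitter and receiver follow arbitrary smooth trajectories over flat ground. We show that near a singular point of the canonical relation, $F^*F$ belongs to a class $I^{2m,0}(\Delta,\Lambda)$ for all amplitudes if and only if the right projection is a fold or a blowdown. Nothing is assumed about the left projection. We also show that a blowdown, even on a small patch, forces the flight to be mirror symmetric. We deduce a necessary and sufficient condition on the trajectories for the $I^{3,0}$ theorem of Krishnan and Quinto to hold.
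\end{abstract}

\maketitle

\section{Introduction}

A synthetic aperture radar (SAR) forms an image of the ground from echoes recorded along a flight path \cite{CB}. The system is monostatic if one platform carries both antennas, and bistatic if the transmitter and the receiver fly separately. In the single scattering approximation, the map $F$ from the ground reflectivity to the data is a Fourier integral operator (FIO) of some order $m$ \cite{NC,YYC}, and the image is produced by $F^*F$. The projections $\pi_L$ and $\pi_R$ of the canonical relation of $F$ are singular somewhere on every curve of constant range, so with wide beams $F^*F$ is not pseudodifferential. One then hopes that $F^*F\in I^{2m,0}(\Delta,\Lambda)$. In that case the diagonal $\Delta$ carries the image, a second smooth Lagrangian $\Lambda$ carries the artifacts, and both parts have order $2m$.

For monostatic SAR with a straight or a curved path, this structure was found by Nolan and Cheney \cite{NC} and Felea \cite{Fe}. Paths with inflection points are studied in \cite{FN}. Krishnan and Quinto \cite{KQ} treated a transmitter and a receiver that move along one horizontal line a fixed distance apart. They proved that $F^*F\in I^{3,0}(\Delta,\Lambda_L)$, where $\Lambda_L$ is the reflection in the ground track $L$. Ambartsoumian, Felea, Krishnan, Nolan and Quinto then allowed different constant velocities along that line \cite{A1,A2}. They obtained the same conclusion when the platforms move in the same direction, and in certain data windows when they move apart. Parallel lines at different heights, skew lines and intersecting lines are listed in \cite[Section 2.1]{A2} as cases left untreated. Among general results, $F^*F\in I^{2m,0}$ is known when both projections are folds \cite{No,Fe}. Relations with one fold and one blowdown were studied in \cite{Gu,GU90,Fe}, and the projections for transforms over other quadrics in \cite{A3}.

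In this paper the two trajectories are arbitrary smooth curves. We prove three results.
\begin{enumerate}
\item If $\pi_R$ is a blowdown near a single point, then during an interval of time the pair of platforms is invariant under reflection in a fixed vertical plane (Theorem \ref{thm:rigid}).
\item Near a singular point, there is a $\Lambda$ with $F^*F\in I^{2m,0}(\Delta,\Lambda)$ for all amplitudes if and only if $\pi_R$ is a fold or a blowdown. The codimension of $\Delta\cap\Lambda$ is one in the first case and two in the second (Theorem \ref{thm:local}).
\item On any data window, the conclusion of \cite{KQ} holds for all amplitudes if and only if the flight is symmetric and an explicit function $D$ has no zero. No further trajectories appear if $\Lambda_L$ is replaced by another Lagrangian that, like $\Lambda_L$, meets $\Delta$ cleanly in codimension two (Theorem \ref{thm:global}).
\end{enumerate}
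For example, the conclusion of \cite{KQ} holds for two platforms flying in the same direction over one ground track, at any two heights and with any variable speeds. For two platforms flying abreast at height $h$, it holds at all ranges exactly when they are less than $4\sqrt2\,h$ apart.

The factorization of the phase that we use is Kuranishi's standard device, and the model phase involving $x_2^2-y_2^2$ goes back to \cite{Gu,Fe}. We place the kernels in $I^{2m,0}$ by estimating their symbols directly, where \cite{Fe,KQ,A2} use iterated regularity. The converse statements use the usual test on wave packets. The symmetry in (1) comes from continuing the ratio of the two ranges to a compact Riemann surface. Our result in codimension one is only local. At points where $\pi_R$ is neither a fold nor a blowdown, we show that the $I^{2m,0}$ description fails, but we do not offer another one.

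Section \ref{sec:prelim} sets up the model and the classes of distributions. Section \ref{sec:geom} studies the canonical relation, and Section \ref{sec:image} studies $F^*F$. Two calculations are deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{The linearized scattering model}
Let $I$ be an open interval, and let
\[
\gamma_T(s)=(a(s),h_1(s)),\qquad \gamma_R(s)=(b(s),h_2(s)),\qquad s\in I,
\]
be $C^\infty$ curves with $a,b\in\Rb^2$ and $h_1,h_2>0$. The platforms may stop, turn or coincide. We take the wave speed to be $1$. For a ground point $x\in\Rb^2$ put
\[
r_1=\sqrt{|x-a|^2+h_1^2},\qquad r_2=\sqrt{|x-b|^2+h_2^2},\qquad R(s,x)=r_1+r_2 .
\]
We write $\nabla$ for the gradient in $x$, a dot for $\D/\D s$, and $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$. Thus
\begin{equation}\label{eq:grad}
\nabla R=\frac{x-a}{r_1}+\frac{x-b}{r_2}.
\end{equation}
The function $R(s,\cdot)$ has positive definite Hessian. Its only critical point is the point of specular reflection, where it equals $t_*(s)=\sqrt{|a-b|^2+(h_1+h_2)^2}$. On the level curve $E_{s,t}=\{x:R(s,x)=t\}$, with $t>t_*(s)$, we have
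\begin{equation}\label{eq:affine}
r_1=\frac t2+\frac{r_1^2-r_2^2}{2t}.
\end{equation}
The right side is affine in $x$, with gradient $(b-a)/t$. Squaring shows that $E_{s,t}$ is an ellipse. If $a=b$, it is a circle centered at $a$. Otherwise it is not a circle, and its major axis lies on the line through $a$ and $b$.

Let $Z=\{(s,x):R(s,x)>t_*(s)\}$. An \emph{amplitude on} an open set $U\subset Z$ is a symbol $A(s,x,\omega)\in S^{m+1/2}$ that vanishes for $(s,x)$ outside a compact subset of $U$. The scattering operator is
\begin{equation}\label{eq:F}
FV(s,t)=\int e^{-\I\omega(t-R(s,x))}A(s,x,\omega)V(x)\,\D x\,\D\omega .
\end{equation}
It is an FIO of order $m$, and by Plancherel's theorem
\begin{equation}\label{eq:planch}
\|FV\|^2=2\pi\iint\Big|\int e^{\I\omega R}AV\,\D x\Big|^2\D s\,\D\omega .
\end{equation}

In \cite{KQ,A2} one has $m=3/2$, and the amplitude contains a cutoff in $(s,t)$ that vanishes near $t=t_*(s)$. Taylor expansion at $t=R$ \cite[Lemma 18.2.1]{Ho} reduces such an operator to the form \eqref{eq:F}, and changes $F$ and $F^*F$ only by smooth kernels. The specular point does have to be muted. If $m\ge0$, $A$ is elliptic there and $V\in C_0^\infty$ is nonzero there, then stationary phase shows that \eqref{eq:planch} is infinite.

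\subsection{Singularities and $I^{p,l}$ classes}

\begin{definition}
Let $f$ be a smooth map between manifolds of equal dimension. Suppose that $\D f$ has corank one at $c$ and that $\D(\det \D f)(c)\ne0$, so that the critical set is a hypersurface near $c$. Then $f$ is a \emph{fold} at $c$ if $\ker \D f$ is transversal to this hypersurface at $c$. It is a \emph{blowdown} at $c$ if $\ker \D f$ is tangent to the hypersurface at all critical points near $c$.
\end{definition}

We identify operators on $\Rb^2$ with their kernels on $\Rb^4$, and canonical relations with conic Lagrangians by the usual change of sign. Lagrangians are always embedded submanifolds. Two of them, $\Lambda_0$ and $\Lambda_1$, \emph{meet cleanly in codimension $k$} if $\Lambda_0\cap\Lambda_1$ is a submanifold of codimension $k$ in each, with tangent spaces $T\Lambda_0\cap T\Lambda_1$. Near a point of the intersection, such a pair is equivalent under a homogeneous canonical transformation to the model pair
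\[
N^*\{z=0,\ u=0\},\qquad N^*\{z=0\},\qquad (z,u,e)\in\Rb\times\Rb^k\times\Rb^{3-k}.
\]
We use the classes of \cite{MU,GuU} in their nested conormal form; see \cite{GU93,HUV}. A \emph{model distribution of order $(p,l)$} is an integral
\[
\int e^{\I(\sigma z+\zeta\cdot u)}c(z,u,e;\sigma,\zeta)\,\D\sigma\,\D\zeta,
\]
where $c$ is supported in a set $|\sigma|\ge1$, $|\zeta|\le C|\sigma|$ and satisfies
\begin{equation}\label{eq:symbol}
|\PD_{z,u,e}^{\alpha}\PD_\sigma^j\PD_\zeta^{\beta}c|\le C_{\alpha j\beta}\,|\sigma|^{p+\frac12-j}\langle\zeta\rangle^{l-\frac k2-|\beta|}.
\end{equation}

\begin{definition}
A distribution $K$ with wave front set in $\Lambda_0\cup\Lambda_1$ belongs to $I^{p,l}(\Lambda_0,\Lambda_1)$ if the following hold microlocally. At points of $\Lambda_0\setminus\Lambda_1$ it is in $I^{p+l}(\Lambda_0)$. At points of $\Lambda_1\setminus\Lambda_0$ it is in $I^p(\Lambda_1)$. At points of $\Lambda_0\cap\Lambda_1$ it is the image of a model distribution of order $(p,l)$ under an FIO of order zero associated with an equivalence as above.
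\end{definition}

These classes are invariant under FIOs of order zero associated with canonical graphs, with the Lagrangians transformed accordingly \cite{GuU}.

We need one more property. Let $K\in I^{2m,0}(\Delta,\Lambda)$. Write $S$ for the image of $\Delta\cap\Lambda$ in the cosphere bundle of $\Rb^2$, where it has codimension $k$. At points of $\Delta\setminus\Lambda$, the operator $K$ is microlocally pseudodifferential, with a symbol $\sigma_K$ of order $2m$. Near each point of $S$,
\begin{equation}\label{eq:blowup}
\limsup_{\lambda\to\infty}\lambda^{-2m}|\sigma_K(x,\lambda\xi)|\le C\dist((x,\xi),S)^{-k/2},\qquad |\xi|=1 .
\end{equation}
This follows from \eqref{eq:symbol}, because $|\zeta|/|\sigma|$ is comparable to the distance from the intersection, and an FIO of order zero multiplies principal symbols by a bounded factor.

\begin{definition}
Let $U\subset Z$ be open and $k\in\{1,2,3\}$. We say that $F^*F$ is \emph{paired in codimension $k$ on $U$} if there is a conic Lagrangian $\Lambda$, meeting $\Delta$ cleanly in codimension $k$, such that $F^*F\in I^{2m,0}(\Delta,\Lambda)$ for every amplitude on $U$.
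\end{definition}

\section{Transmitter and receiver on arbitrary trajectories}\label{sec:geom}

The canonical relation of $F$ is
\[
\Cc=\{(s,R,\omega R_s,-\omega;\ x,-\omega\nabla R):(s,x)\in Z,\ \omega\neq0\}.
\]
The maps $\pi_L$ and $\pi_R$ are its projections to the data variables and to the ground variables. Put
\[
J=\nabla R\wedge\nabla R_s,\qquad \Sigma=\{(s,x)\in Z:J(s,x)=0\}.
\]
The points of $\Sigma$ on $E_{s,t}$ are the critical points of the Doppler function $R_s$ on this ellipse. In particular, every ellipse contains such points.

Let $\theta(s,x)$ be the polar angle of $-\nabla R$, and let $\Pi(s,x)=(x,\theta(s,x))$. This is a map from $Z$ to the cosphere bundle, and
\begin{equation}\label{eq:theta}
\theta_s=J/|\nabla R|^2 .
\end{equation}

\begin{proposition}\label{prop:piR}
The projection $\pi_R$ is singular exactly over $\Sigma$. It is a fold over $c_0=(s_0,x_0)\in\Sigma$ if and only if $J_s(c_0)\ne0$. It is a blowdown over $c_0$ if and only if $\nabla J(c_0)\neq0$ and, near $c_0$, $\Sigma=I'\times\Gamma$ for an interval $I'$ and an arc $\Gamma$.
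\end{proposition}

\begin{proof}
For either sign of $\omega$, use $(s,x,|\omega\nabla R|)$ as coordinates on $\Cc$. Up to the sign of the covector, $\pi_R$ becomes $\Pi\times\mathrm{id}$. By \eqref{eq:theta}, its determinant is a nonvanishing multiple of $J$, and on $\Sigma$ its kernel is spanned by $\PD_s$.
\end{proof}

\begin{definition}
The flight is \emph{symmetric} about a ground line $L$ on an interval $I'$ if, for each $s\in I'$, the reflection in the vertical plane through $L$ either fixes both $\gamma_T(s)$ and $\gamma_R(s)$ or interchanges them.
\end{definition}

For a symmetric flight we take $L=\{x_2=0\}$, write $\bar x=(x_1,-x_2)$, and set
\[
\Lambda_L=\{(x,\xi;\bar x,\bar\xi)\}.
\]
This Lagrangian meets $\Delta$ cleanly in codimension two. The function $R$ is even in $x_2$, so $J$ and $R_{x_2}$ are odd, and $R_{x_2}/x_2>0$ by convexity. Hence
\[
D=J/R_{x_2}
\]
is smooth. The upper half of $E_{s,t}$ is a graph over $x_1$, and along it
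\begin{equation}\label{eq:D}
\frac{\D R_s}{\D x_1}=R_{sx_1}-R_{sx_2}\frac{R_{x_1}}{R_{x_2}}=-D .
\end{equation}
The following formulas, in which $t=R(s,x)$, are derived in the Appendix.

\begin{proposition}\label{prop:D}
If $\gamma_T=(a_1,0,h_1)$ and $\gamma_R=(b_1,0,h_2)$, then
\[
D=\frac1{2t}\Big(\frac{\kappa_1}{r_1^2}+\frac{\kappa_2}{r_2^2}\Big),\qquad
\begin{aligned}
\kappa_1&=\dot a_1(t^2-t_*^2)+2h_1\big[(h_1+h_2)\dot a_1+(b_1-a_1)\dot h_1\big],\\
\kappa_2&=\dot b_1(t^2-t_*^2)+2h_2\big[(h_1+h_2)\dot b_1+(a_1-b_1)\dot h_2\big].
\end{aligned}
\]
If $\gamma_T=(a_1,\delta,h)$ and $\gamma_R=(a_1,-\delta,h)$, put $X=x_1-a_1$ and $H=t^2/4-\delta^2$. Then $X$ ranges over $X^2\le H-h^2$ on $E_{s,t}$, and
\[
D=tH\,\frac{\dot a_1\big(H^2+\delta^2(h^2-X^2)\big)-2\delta X\big(H\dot\delta-\delta h\dot h\big)}{\big(H^2+\delta^2(X^2+h^2)\big)^2}.
\]
\end{proposition}

We now return to arbitrary trajectories and suppose that $\pi_R$ is a blowdown over $c_0=(s_0,x_0)$. Shrink $I'$ and $\Gamma$ so that $\nabla J\ne0$ on $I'\times\Gamma$. In particular,
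\begin{equation}\label{eq:nonzero}
J(s,\cdot)\not\equiv0\quad\text{for each }s\in I'.
\end{equation}
Put $\xi(x)=\nabla R(s_0,x)$ and $G=r_1/r_2$. By \eqref{eq:theta}, $\nabla R(s,x)$ is parallel to $\xi(x)$ on $I'\times\Gamma$. By \eqref{eq:grad}, this says that
\begin{equation}\label{eq:wedge}
\xi\wedge(x-a)=-G\;\xi\wedge(x-b)\qquad\text{on }I'\times\Gamma .
\end{equation}
Let $I_1$ be the open set of $s\in I'$ for which $\xi\wedge(x-a)$ is not identically zero on $\Gamma$.

\begin{lemma}\label{lem:ratio}
Suppose that $\xi$ is not everywhere normal to $\Gamma$. Then for each $s\in I_1$ the function $G(s,\cdot)$ is constant on $\Gamma$.
\end{lemma}

\begin{proof}
\emph{Step 1: $G_s/G$ is constant on $\Gamma$.} The arc $\Gamma$ is a regular piece of the zero set of $J(s_0,\cdot)$, a real analytic and algebraic function. So $\Gamma$ is an analytic arc on an algebraic curve. The restrictions of $x_1,x_2,\xi_1,\xi_2$ to $\Gamma$ therefore generate a field of transcendence degree one over $\mathbb C$. Let $M$ be the compact Riemann surface of this field. The four functions are meromorphic on $M$, and rational identities between them pass from $\Gamma$ to $M$. We extend dot products complex bilinearly. By \eqref{eq:wedge}, $G(s,\cdot)$ is meromorphic on $M$ for $s\in I_1$.

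By hypothesis, the meromorphic differential $\xi\cdot\D x$ is not identically zero. Let $\mathcal P\subset M$ consist of its zeros and of the poles of $x$ and $\xi$. This set is finite and does not depend on $s$.

We claim that all zeros and poles of $G(s,\cdot)$ lie in $\mathcal P$. Suppose that $G$ vanishes at a point outside $\mathcal P$. Then $r_1^2=G^2r_2^2$ has at least a double zero there. Together with \eqref{eq:wedge}, this gives at that point
\[
(x-a)\cdot(x-a)=-h_1^2\neq0,\qquad (x-a)\cdot\D x=0,\qquad \xi\wedge(x-a)=0 .
\]
The first and third equations make $\xi$ a multiple of $x-a$. The second then gives $\xi\cdot\D x=0$, a contradiction. Poles are excluded by interchanging the two platforms.

Fix $s_1\in I_1$, and surround each point of $\mathcal P$ by a small circle on which $r_1^2r_2^2\ne0$ when $s=s_1$. The winding numbers of $G^2=r_1^2/r_2^2$ along these circles are constant for $s$ near $s_1$. Hence $G(s,\cdot)/G(s_1,\cdot)$ has no zeros or poles on $M$, and so it is constant. Differentiating in $s$, we obtain a real number $\ell=\ell(s)$ with
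\[
G_s=\ell G\qquad\text{on }\Gamma .
\]

\emph{Step 2: $G$ is constant on $\Gamma$.} Fix $s\in I_1$ and suppose that $G$ is not constant on $\Gamma$. The equation $G_s=\ell G$ reads
\begin{equation}\label{eq:ell}
h_1\dot h_1-(x-a)\cdot\dot a-G^2\big(h_2\dot h_2-(x-b)\cdot\dot b\big)=\ell r_1^2 .
\end{equation}
Multiply by $G^2-1$, and use $(G^2-1)r_1^2=G^2(r_1^2-r_2^2)$ together with the fact that $r_1^2-r_2^2+2x\cdot(a-b)$ is independent of $x$. We get
\[
x\cdot n_1(G)=P_1(G),\qquad n_1(G)=(G^2-1)(G^2\dot b-\dot a)+2\ell G^2(a-b),
\]
where $P_1$ is a real polynomial.

Next let $N=r_1\nabla R=(x-a)+G(x-b)$. On $\Gamma$ we have $N\wedge N_s=r_1^2J=0$ and $N_s=-\dot a-G\dot b+\ell G(x-b)$. Since $(x-a)\wedge(x-b)=x\wedge(a-b)+a\wedge b$, this gives
\[
x\wedge n_2(G)=P_2(G),\qquad n_2(G)=(1+G)(\dot a+G\dot b)-\ell G(a-b),
\]
with another real polynomial $P_2$.

These are two linear equations for $x$, with determinant $-n_1\cdot n_2$. The coefficients of $G^0$ and $G^6$ in $n_1\cdot n_2$ are $|\dot a|^2$ and $|\dot b|^2$. If both vanish, then $n_1\cdot n_2=-2\ell^2|a-b|^2G^3$. So the determinant can be the zero polynomial only if $\dot a=\dot b=0$ and either $a=b$ or $\ell=0$. In the first case $R(s,\cdot)$ and $R_s(s,\cdot)$ are both radial about $a$. In the second, \eqref{eq:ell} and the nonconstancy of $G$ give $\dot h_1=\dot h_2=0$, so that $R_s(s,\cdot)\equiv0$. Both cases contradict \eqref{eq:nonzero}.

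Hence, apart from finitely many values of $G$, we have $x=\Phi(G)$ on $\Gamma$, where $\Phi$ is a rational map with real coefficients. The identity $r_1^2(\Phi(g))=g^2r_2^2(\Phi(g))$ holds for an interval of values of $g$. It therefore holds for all real $g$ at which $\Phi$ is finite. But $r_1/r_2$ has a positive lower bound on $\Rb^2$, because $h_1>0$ and $r_1/r_2\to1$ at infinity. Letting $g\to0$ gives a contradiction.
\end{proof}

We can now describe all blowdowns.

\begin{theorem}\label{thm:rigid}
Suppose that $\pi_R$ is a blowdown over $c_0=(s_0,x_0)$, with $I'$ and $\Gamma$ as above. Then the flight is symmetric on $I'$ about a line $L$. Taking $L=\{x_2=0\}$, one of the following holds.
\begin{enumerate}
\item $\Gamma\subset L$.
\item For each $s\in I'$, the function $R(s,\cdot)$ is constant on $\Gamma$.
\item The points $a(s),b(s)$ lie on $L$, and $x_0\notin L$. For a suitable origin on $L$ and constants $\alpha,\beta$, we have $\Gamma\subset\{x_1=\alpha+\beta|x|^2\}$, and $\nabla R$ is parallel to $x$ on $I'\times\Gamma$.
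\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $\xi$ is everywhere normal to $\Gamma$. Then (2) holds. So $\Gamma$ lies on an ellipse, which is a level curve of $R(s,\cdot)$ for every $s\in I'$. If this ellipse were a circle, then $a=b$ would be its center for all $s$, contrary to \eqref{eq:nonzero}. Hence $a$ and $b$ lie on the line $L$ of its major axis.

Suppose next that $\Gamma$ lies on a line $L=\{x_2=0\}$ and that $\xi$ is tangent to $L$. Then $a_2/r_1+b_2/r_2=0$ on $\Gamma$, and by analyticity on all of $L$. For each $s$, either $a_2=b_2=0$, or $r_1/r_2=-a_2/b_2$ is constant on $L$. In the latter case the constant is $1$, as we see by letting $x_1\to\infty$. This gives $b=\bar a$ and $h_1=h_2$. So the flight is symmetric, and (1) holds.

In the remaining case, there is at most one point $p$ such that $\xi\wedge(x-p)\equiv0$ on $\Gamma$. Indeed, two such points would force $\Gamma$ to lie on the line joining them, with $\xi$ tangent to that line. If $s\notin I_1$, then both $a$ and $b$ are such points, by \eqref{eq:wedge}. If $s\in I_1$, then $G$ is a positive constant $g(s)$ on $\Gamma$ by Lemma \ref{lem:ratio}, and $(a+gb)/(1+g)$ is such a point. Hence $p$ exists, and we take it as the origin.

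We then have $a=b=0$ for $s\notin I_1$, and $a=-gb\neq0$ for $s\in I_1$. By \eqref{eq:nonzero}, $I_1$ is not empty. For $s\in I_1$, the equation $r_1^2=g^2r_2^2$ says that
\[
(1-g)|x|^2-2a\cdot x\quad\text{is constant on }\Gamma .
\]
So $\Gamma$ lies either on a line perpendicular to $a$ or on a circle with center $a/(1-g)\ne0$. In both cases the line $L=\Rb a$ is determined by $\Gamma$ and $p$, and it is therefore independent of $s$. Thus $a,b\in L$ for all $s\in I'$, and $\Gamma$ has the form stated in (3). Finally, $J$ vanishes on $I'\times L$ by symmetry. If $x_0$ were on $L$, then $\Gamma$ would contain a segment of $L$, whereas it meets $L$ at most twice.
\end{proof}

Case (1) is the one found in \cite{KQ}. Case (2) arises when the platforms move on opposite branches of the focal hyperbola of a fixed ground ellipse. Case (3) arises when they recede from a common midpoint along a sloping line. We do not use these examples below.

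\section{Image reconstruction}\label{sec:image}

By \eqref{eq:planch}, the kernel of $F^*F$ is
\begin{equation}\label{eq:K}
K(x,y)=\int e^{\I\omega\Psi}B(s,x,y,\omega)\,\D s\,\D\omega,\qquad \Psi=R(s,y)-R(s,x),
\end{equation}
with $B=2\pi\overline{A(s,x,\omega)}A(s,y,\omega)\in S^{2m+1}$. Integration by parts in $\omega$ and $s$ shows that only the points where $\Psi=\Psi_s=0$ contribute singularities. We will reduce the phase to one of the two forms in the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:normal}
Let $(z,u,v,e)$ be coordinates on $\Rb^4$. Let $B(z,u,v,e,s,\sigma)\in S^{2m+1}$ have compact support in the variables other than $\sigma$. Then
\begin{align}
\int e^{\I\sigma(z+s^2u)}B\,\D s\,\D\sigma&\in I^{2m,0}\big(N^*\{z=u=0\},N^*\{z=0\}\big),\label{eq:nf1}\\
\int e^{\I\sigma(z+suv)}B\,\D s\,\D\sigma&\in I^{2m,0}\big(N^*\{z=u=0\},N^*\{z=v=0\}\big).\label{eq:nf2}
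\end{align}
The first pair meets cleanly in codimension one, and the second in codimension two.
\end{lemma}

\begin{proposition}\label{prop:fold}
If $\pi_R$ is a fold over $c_0$, then $F^*F$ is paired in codimension one on a neighborhood of $c_0$.
\end{proposition}

\begin{proof}
Rotate the ground so that $R_{x_1}(c_0)\ne0$. Write $\Psi=(y-x)\cdot\Xi(s,x,y)$, where $\Xi$ is smooth and $\Xi(s,x,x)=\nabla R$. Put $g=\Xi_2/\Xi_1$. For $x=y$ we have $g_s=J/R_{x_1}^2$, so $g_s=0$ and $g_{ss}\neq0$ at $(s_0,x_0,x_0)$. By the Morse lemma with parameters, $g=g_0(x,y)\pm\tilde s^2$ for a new variable $\tilde s(s,x,y)$. Set
\[
\sigma=\omega\Xi_1,\quad z=y_1-x_1+g_0(x,y)(y_2-x_2),\quad u=\pm(y_2-x_2),\quad (v,e)=x .
\]
Then $(z,u,v,e)$ are coordinates near $(x_0,x_0)$, the diagonal is $\{z=u=0\}$, and $\omega\Psi=\sigma(z+\tilde s^2u)$. Now apply \eqref{eq:nf1}.
\end{proof}

In the next lemma $R$ need not be a bistatic range.

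\begin{lemma}\label{lem:even}
Let $x_0\in L=\{x_2=0\}$, and let $R$ be a smooth function near $c_0=(s_0,x_0)$ that is even in $x_2$. Suppose that $R_{x_1}(c_0)\neq0$ and $J_{x_2}(c_0)\ne0$. Then the integral \eqref{eq:K} is in $I^{2m,0}(\Delta,\Lambda_L)$ for every $B\in S^{2m+1}$ supported sufficiently near $(s_0,x_0,x_0)$.
\end{lemma}

\begin{proof}
By Whitney's theorem on even functions, $R$ is a smooth function of $(s,x_1,x_2^2)$. Hence $\Psi=(y_1-x_1)\Xi_1+(y_2^2-x_2^2)\Xi_2$ with $\Xi_1,\Xi_2$ smooth. At $(s_0,x_0,x_0)$ we have $\Xi_1=R_{x_1}\ne0$ and $\PD_s(\Xi_2/\Xi_1)=J_{x_2}/(2R_{x_1}^2)\ne0$. Take $\sigma=\omega\Xi_1$ and $\tilde s=\Xi_2/\Xi_1$ as variables of integration. Then apply \eqref{eq:nf2} with $z=y_1-x_1$, $u=y_2-x_2$, $v=y_2+x_2$ and $e=x_1$.
\end{proof}

\begin{proposition}\label{prop:blow}
If $\pi_R$ is a blowdown over $c_0$, then $F^*F$ is paired in codimension two on a neighborhood of $c_0$.
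\end{proposition}

\begin{proof}
We go through the cases of Theorem \ref{thm:rigid}. Case (1) follows from Lemma \ref{lem:even}.

In case (2), choose curvilinear coordinates in which $\Gamma=\{x_2=0\}$. This multiplies $J$ by a nonvanishing factor. We have $R=t_0(s)+x_2g(s,x)$ with $g\neq0$. Adding and subtracting $R(s,y_1,x_2)$ gives
\[
\Psi=(y_2-x_2)\Xi_1+x_2(y_1-x_1)\Xi_2,
\]
where $\Xi_1=g$ and $\Xi_2=g_{x_1}$ for $x=y\in\Gamma$. At these points $\PD_s(\Xi_2/\Xi_1)=-J_{x_2}/g^2\ne0$. Take $\sigma=\omega\Xi_1$ and $\tilde s=\Xi_2/\Xi_1$, and apply \eqref{eq:nf2} with $z=y_2-x_2$, $u=y_1-x_1$, $v=x_2$ and $e=x_1$. Here $\Lambda=N^*(\Gamma\times\Gamma)$.

In case (3) we reduce to Lemma \ref{lem:even} by a contact transformation. As $x_0\notin L$, the functions $x_1$ and $w=|x|^2$ are coordinates near $x_0$. In these coordinates $\Gamma$ is the line $x_1=\alpha+\beta w$, and on it $\D_xR$ is a nonzero multiple of $\D w$. So for $(s,t)$ near $(s_0,R(c_0))$, the curve $E_{s,t}$ crosses $\Gamma$ at one point near $x_0$. The value $w_0(s,t)$ of $w$ at this point is smooth, and $\PD_tw_0\ne0$.

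Since $a,b\in L$, equation \eqref{eq:affine} shows that on $E_{s,t}$ the function $w$ is a polynomial in $x_1$ of degree at most two. The coefficient of $x_1^2$ is $\kappa=|a-b|^2/t^2$, and the derivative vanishes at the crossing point. Therefore $E_{s,t}$ is given by
\begin{equation}\label{eq:parab}
w=w_0+\kappa\,(x_1-\alpha-\beta w_0)^2 .
\end{equation}

Describe contact elements by $(x_1,w,\mu)$, with contact form $\D w-\mu\,\D x_1$. Near $\mu=0$ define new coordinates $(\varrho,q,\mu)$ by
\[
x_1=\alpha+\beta\varrho+q,\qquad w=\varrho+\tfrac12\mu q .
\]
The elements tangent to \eqref{eq:parab} are those with $\varrho=w_0$ and $\mu=2\kappa q$. Put
\[
\hat x_2=\frac{q}{\sqrt{1-\beta\mu}},\qquad \hat\mu=\frac{\mu}{\sqrt{1-\beta\mu}},\qquad \hat x_1=\varrho+\tfrac12\hat\mu\hat x_2 .
\]
Then
\[
\D w-\mu\,\D x_1=(1-\beta\mu)\,\D\varrho+\tfrac12(q\,\D\mu-\mu\,\D q)=(1-\beta\mu)(\D\hat x_1-\hat\mu\,\D\hat x_2).
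\]
So $(x_1,w,\mu)\mapsto(\hat x,\hat\mu)$ is a contact transformation, and it lifts to a homogeneous canonical transformation $\chi$. It takes the elements tangent to \eqref{eq:parab} to the elements tangent to
\[
\hat x_1=w_0(s,t)+\kappa(s,t)\,\hat x_2^2 .
\]
Solve this equation for $t$ near $\hat x_2=0$. We get $t=\hat R(s,\hat x)$, where $\hat R$ is even in $\hat x_2$ and $\hat R_{\hat x_1}\ne0$.

The conic Lagrangian $\hat\Cc=(\mathrm{id}\times\chi)(\Cc)$ projects submersively to the hypersurface $\{t=\hat R\}$, so locally it is the conormal bundle of that hypersurface. Its right projection is equivalent to $\chi\circ\pi_R$, which is a blowdown. The function $\hat J$ formed from $\hat R$ is odd in $\hat x_2$, and so $\hat J_{\hat x_2}\neq0$ at the base point. Thus Lemma \ref{lem:even} applies to $\hat R$.

Let $Q$ be an FIO of order zero associated with $\chi$ and elliptic near the points $(x_0,\pm\nabla R(c_0))$, and let $Q'$ be a microlocal parametrix. If $A$ is supported near $c_0$, then modulo smoothing operators $F=\hat FQ$, where $\hat F=FQ'\in I^m(\hat\Cc)$ has the form \eqref{eq:F} with $\hat R$ in place of $R$. Hence
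\[
F^*F=Q^*\hat F^*\hat FQ\in I^{2m,0}(\Delta,\ \chi^{-1}\circ\Lambda_{\{\hat x_2=0\}}\circ\chi). \qedhere
\]
\end{proof}

For the converse we test $F$ on wave packets. Fix $\varphi\in C_0^\infty(\Rb^2)$ with $\|\varphi\|=1$ and $\int\varphi\ne0$. For $c_0=(s_0,x_0)\in Z$ put $\xi_0=-\nabla R(c_0)$ and
\[
V_\lambda(x)=\lambda^{2/3}\varphi\big(\lambda^{2/3}(x-x_0)\big)e^{\I\lambda\xi_0\cdot x}.
\]
These functions concentrate within $O(\lambda^{-2/3})$ of $x_0$, at frequencies $\lambda\xi_0+O(\lambda^{2/3})$. Hence, up to $O(\lambda^{-\infty})$, the quantity $\|FV_\lambda\|^2=\langle KV_\lambda,V_\lambda\rangle$ depends only on $K$ microlocally near $(x_0,\xi_0;x_0,\xi_0)$. If $K$ is pseudodifferential of order $2m$ there, this quantity equals $\sigma_K(x_0,\lambda\xi_0)+o(\lambda^{2m})$.

\begin{lemma}\label{lem:packet}
Let $A=\psi(s,x)\langle\omega\rangle^{m+1/2}$, where $\psi\in C_0^\infty(Z)$ equals $1$ near $c_0$. Then
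\[
\liminf_{\lambda\to\infty}\lambda^{-2m}\|FV_\lambda\|^2\ge(2\pi)^3/|J(c_0)|,
\]
where the right side is $+\infty$ if $J(c_0)=0$.
\end{lemma}

\begin{proof}
In \eqref{eq:planch} substitute $x=x_0+\lambda^{-2/3}x'$, $s=s_0+\lambda^{-1/3}s'$ and $\omega=\lambda+\lambda^{2/3}\omega'$. For fixed $(s',\omega')$, and up to terms independent of $x'$, the phase $\omega R+\lambda\xi_0\cdot x$ is
\[
\big(\omega'\nabla R(c_0)+s'\nabla R_s(c_0)\big)\cdot x'+O(\lambda^{-1/3}).
\]
The powers of $\lambda$ combine to $\lambda^{(2m+1)-4/3+1/3}=\lambda^{2m}$. By Fatou's lemma, the lower limit is at least
\[
2\pi\iint\big|\hat\varphi\big(-\omega'\nabla R(c_0)-s'\nabla R_s(c_0)\big)\big|^2\D s'\,\D\omega' .
\]
This equals $(2\pi)^3/|J(c_0)|$ if $J(c_0)\neq0$. Otherwise it is infinite, because $\hat\varphi(0)\ne0$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $\gamma_T$ and $\gamma_R$ be arbitrary smooth trajectories, and let $c_0\in\Sigma$. Then $F^*F$ is paired in codimension $k$ on some neighborhood of $c_0$ if and only if either $k=1$ and $\pi_R$ is a fold over $c_0$, or $k=2$ and $\pi_R$ is a blowdown over $c_0$.
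\end{theorem}

\begin{proof}
Propositions \ref{prop:fold} and \ref{prop:blow} give sufficiency. For necessity, fix an amplitude as in Lemma \ref{lem:packet}. The lemma shows that $K$ is not pseudodifferential of order $2m$ at $\Pi(c_0)$, so $\Pi(c_0)\in S$. Applying the lemma at the points $c$ near $c_0$ and comparing with \eqref{eq:blowup}, we get
\begin{equation}\label{eq:key}
\dist(\Pi(c),S)^{k/2}\le C|J(c)| .
\end{equation}
Near $\Pi(c_0)$ write $S=\{f=0\}$, where $f(x,\theta)$ is a submersion to $\Rb^k$. Put $g=f\circ\Pi$.

Let $k=3$. Then \eqref{eq:key} gives $|x-x_0|^{3/2}\le C|J(s_0,x)|$. So $x_0$ is an isolated zero of $J(s_0,\cdot)$, which forces $\nabla J(c_0)=0$. But then $J(s_0,x)=O(|x-x_0|^2)$, a contradiction.

Let $k=2$. Then $|g|\le C|J|$. At $c_0$ the map $\D\Pi$ has rank two, while $\ker\D f$ has dimension one, so $\D g(c_0)\ne0$. Hence $\D J(c_0)\ne0$, and $\Sigma$ is a surface near $c_0$. By \eqref{eq:key}, $\Pi$ maps this surface into the curve $S$. So every tangent plane of $\Sigma$ contains the kernel of $\D\Pi$, and $\pi_R$ is a blowdown.

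Let $k=1$. We first show that $J$ does not vanish identically near $c_0$. If it did, the level curves of $R(s,\cdot)$ would locally be independent of $s$. We could then write $\Psi=\Xi\cdot(R(s_0,y)-R(s_0,x))$ with a smooth scalar $\Xi>0$. Take an amplitude as in Lemma \ref{lem:packet}, with $\psi\ge0$ of small support. Substitute $\sigma=\omega\Xi$ in \eqref{eq:K} and integrate in $s$. Near $(x_0,x_0)$ the result is conormal to $\{R(s_0,x)=R(s_0,y)\}$, with an elliptic amplitude of order $2m+1$. It is thus a Lagrangian distribution of order exactly $2m+\frac12$, including at points with $x\neq y$. At such points an element of $I^{2m,0}(\Delta,\Lambda)$ has order at most $2m$, a contradiction.

Now \eqref{eq:key} reads $|g|\le CJ^2$, so $\D g(c_0)=0$. Since $\D g=f_x\,\D x+f_\theta\,\D\theta$ and $\D f\ne0$, we must have $f_\theta\ne0$. By \eqref{eq:theta}, $g_s$ is a nonvanishing multiple of $J$. It follows that $g$ does not vanish identically in any neighborhood of $c_0$, and that for some $\eta>0$
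\[
\big|\PD_s|g|^{1/2}\big|\ge\eta\qquad\text{near $c_0$, wherever }g\ne0 .
\]
Choose points $c_n\to c_0$ with $g(c_n)\ne0$. Starting from $c_n$, move $s$ by $\epsilon$ in the direction in which $|g|$ increases. By the last inequality $|g|$ keeps increasing, and it reaches at least $\eta^2\epsilon^2$. This holds for all $\epsilon$ in an interval $(0,\epsilon_0)$ independent of $n$. Passing to a subsequence with a fixed direction, we get $|g(s_0\pm\epsilon,x_0)|\ge\eta^2\epsilon^2$ for one choice of sign. Since $g=g_s=0$ at $c_0$, this gives $g_{ss}(c_0)\ne0$. Hence $J_s(c_0)\ne0$, and $\pi_R$ is a fold.
\end{proof}

We turn to antennas that illuminate whole ellipses, as in \cite{KQ}. A \emph{data window} is an open set $Y\subset\{(s,t):t>t_*(s)\}$ whose projection to the $s$-axis is $I$. Put
\[
Z_Y=\{(s,x):(s,R(s,x))\in Y\}.
\]

\begin{theorem}\label{thm:global}
Let $\gamma_T$ and $\gamma_R$ be arbitrary smooth trajectories, and let $Y$ be a data window. The following are equivalent.
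\begin{enumerate}
\item[(a)] There is a line $L$ such that $F^*F\in I^{2m,0}(\Delta,\Lambda_L)$ for every amplitude on $Z_Y$.
\item[(b)] $F^*F$ is paired in codimension two on $Z_Y$.
\item[(c)] The flight is symmetric on $I$ about a line $L$, and $D\ne0$ on $Z_Y$.
\end{enumerate}
When (c) holds, (a) holds with the same line.
\end{theorem}

\begin{proof}
Clearly (a) implies (b).

Assume (c). By \eqref{eq:D}, $R_s$ is strictly monotone on each half of $E_{s,t}$ for $(s,t)\in Y$. So $\Psi=\Psi_s=0$ only if $y=x$ or $y=\bar x$. Decompose $B$ in \eqref{eq:K} by a fine partition of unity in $(s,x,y)$. Pieces supported near a point with $x=y\in L$ are covered by Lemma \ref{lem:even}. Near a point with $x=y\notin L$ we have $J\neq0$. There we write $\Psi=(y-x)\cdot\Xi$ and take $-\omega\Xi$ as the variable of integration. The Jacobian is comparable to $|\omega|$, so we obtain a pseudodifferential kernel of order $2m$. Near a point with $y=\bar x\notin L$ we obtain the reflection of such a kernel, which lies in $I^{2m}(\Lambda_L)$. All other pieces are smooth. This proves (a).

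Assume (b), with Lagrangian $\Lambda$. By Theorem \ref{thm:local}, $\pi_R$ is a blowdown over every point of $\Sigma\cap Z_Y$. There are such points for every $s\in I$. By Theorem \ref{thm:rigid}, each $s\in I$ therefore lies in an open interval $I'$ on which the flight is symmetric about some line $L$.

We claim that $\Sigma\cap Z_Y$ has no point $c_0=(s_0,x_0)$ with $s_0\in I'$ and $x_0\notin L$. Suppose it has one. Take an amplitude on $Z_Y$ as in Lemma \ref{lem:packet}, with $\psi$ even in $x_2$ and supported in $s\in I'$. Then $K(x,\bar y)=K(x,y)$. The point $(x_0,\bar x_0)$ is off the diagonal, so near it $K$ is microlocally in $I^{2m}(\Lambda)$. Hence near $(x_0,x_0)$ it is microlocally in $I^{2m}(\Lambda^*)$, where $\Lambda^*$ is the reflection of $\Lambda$ in the second variable.

By Lemma \ref{lem:packet}, for every $c$ near $c_0$ the ray of $\Delta$ over $\Pi(c)$ lies in the wave front set of $K$, and hence in $\Lambda^*$. The set $\Sigma$ is a surface near $c_0$, and $\Pi$ is a local diffeomorphism off $\Sigma$. Thus $\Lambda^*$ contains the ray over $\Pi(c_0)$, together with open subsets of $\Delta$ that accumulate at this ray. So $\Lambda^*$ is tangent to $\Delta$ there, and it is locally a canonical graph. The Sobolev continuity of FIOs associated with canonical graphs \cite[Section 25.3]{Ho} gives $\langle KV_\lambda,V_\lambda\rangle=O(\lambda^{2m})$. Since $J(c_0)=0$, this contradicts Lemma \ref{lem:packet} and proves the claim.

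Therefore, over $I'$, the function $J$ vanishes in $Z_Y$ exactly on $L$. It vanishes simply there, because $\pi_R$ is a blowdown. This means that $D\ne0$. Moreover, for each $s\in I'$ the line $L$ is determined by the points of $\Sigma\cap Z_Y$ at time $s$. So the lines belonging to overlapping intervals agree. As $I$ is connected, (c) follows.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $\gamma_T=(a_1(s),0,h_1(s))$ and $\gamma_R=(b_1(s),0,h_2(s))$, where
\[
\dot a_1\ge\frac{|a_1-b_1|}{h_1+h_2}|\dot h_1|,\qquad \dot b_1\ge\frac{|a_1-b_1|}{h_1+h_2}|\dot h_2|,\qquad \dot a_1+\dot b_1>0 .
\]
Then $F^*F\in I^{2m,0}(\Delta,\Lambda_L)$ for every amplitude on $Z$.
\item Let $\gamma_T=(s+\alpha,\delta,h_1)$ and $\gamma_R=(s-\alpha,-\delta,h_2)$, with $\alpha,\delta,h_1,h_2$ constant. Then $F^*F$ is paired in codimension two on $Z$ if and only if either $\delta=0$, or $\alpha=0$, $h_1=h_2$ and $|\delta|<2\sqrt2\,h_1$.
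\item If the flight is not symmetric on any interval, then $F^*F$ is paired near $c_0\in\Sigma$ if and only if $J_s(c_0)\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), Proposition \ref{prop:D} gives $\kappa_1\ge\dot a_1(t^2-t_*^2)$ and $\kappa_2\ge\dot b_1(t^2-t_*^2)$, so $D>0$.

In (2), an axis of symmetry contains $(a+b)/2$, so it must be the $x_1$-axis. Hence the flight is symmetric exactly when $\delta=0$, or when $\alpha=0$ and $h_1=h_2=h$. The first case is covered by (1). In the second, $D$ has the sign of $H^2+\delta^2(h^2-X^2)$, where $H>h^2$ and $X^2\le H-h^2$. This expression is positive at $X=0$, and its minimum in $X$ is
\[
(H-\tfrac12\delta^2)^2+\tfrac14\delta^2(8h^2-\delta^2).
\]
The minimum is positive for all $H>h^2$ if and only if $\delta^2<8h^2$.

Part (3) follows from Theorems \ref{thm:rigid} and \ref{thm:local}.
\end{proof}

For $m=3/2$ and equal constant heights, part (1) contains the main theorem of \cite{KQ} and the theorem of \cite{A2} for motion in the same direction. Part (3) applies to uniform motion along two horizontal lines at different heights, parallel or skew, that do not lie in one vertical plane.

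\appendix
\section{}

\subsection{Proof of Proposition \ref{prop:D}}
We use \eqref{eq:D}. Put $X=x_1-a_1$. In the first case, \eqref{eq:affine} gives on $E_{s,t}$
\[
r_1=\frac{t^2-t_*^2+2h_1(h_1+h_2)}{2t}+\frac{b_1-a_1}{t}X,\qquad \PD_sr_1=\frac{h_1\dot h_1-\dot a_1X}{r_1}.
\]
The derivative of the last quotient with respect to $X$ is $-\kappa_1/(2tr_1^2)$. Interchanging the platforms gives the other term.

In the second case, \eqref{eq:affine} gives $r_1=t/2-2\delta x_2/t$ and $r_2=t/2+2\delta x_2/t$. Squaring, we find
\[
\frac{4x_2^2}{t^2}=1-\frac{X^2+h^2}{H},\qquad r_1r_2=H+\frac{\delta^2(X^2+h^2)}{H}.
\]
With $P=h\dot h-\dot a_1X+\delta\dot\delta$, it follows that
\[
R_s=\frac{P-\dot\delta x_2}{r_1}+\frac{P+\dot\delta x_2}{r_2}
=t\,\frac{H(h\dot h-\dot a_1X)+\delta\dot\delta(X^2+h^2)}{H^2+\delta^2(X^2+h^2)} .
\]
Differentiating in $X$ gives the stated formula. \qed

\subsection{Proof of Lemma \ref{lem:normal}}
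Modulo a smooth error we may assume that $B$ is independent of $z$ \cite[Lemma 18.2.1]{Ho} and vanishes for $|\sigma|\le1$. Write
\[
B=\int e^{\I u\tau}f(\tau,s,v,e,\sigma)\,\D\tau .
\]
Then $f$ belongs to the space $\mathcal B$ of symbols of order $2m+1$ in $\sigma$ that are Schwartz in $\tau$, have compact support in $(s,v,e)$, and vanish for $|\sigma|\le1$.

The integral \eqref{eq:nf1} equals $\int e^{\I(\sigma z+\zeta u)}T_1f\,\D\sigma\,\D\zeta$, where
\[
T_1f=\int f(\zeta-\sigma s^2,s,v,e,\sigma)\,\D s .
\]
Since $\int\langle\zeta\pm r^2\rangle^{-2}\D r\le C\langle\zeta\rangle^{-1/2}$, every $f\in\mathcal B$ satisfies
\[
|T_1f|\le C|\sigma|^{2m+1/2}\langle\zeta\rangle^{-1/2}.
\]
Integration by parts in $s$ gives $2\sigma T_1(s^2f_\tau)=T_1((sf)_s)$. Therefore
\begin{gather*}
\PD_\zeta T_1f=T_1f_\tau,\qquad \zeta\PD_\zeta T_1f=T_1\big(\tau f_\tau+\tfrac12(sf)_s\big),\\
\sigma\PD_\sigma T_1f=T_1\big(\sigma f_\sigma-\tfrac12(sf)_s\big).
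\end{gather*}
So $T_1\mathcal B$ is stable under these three operators, and also under $\PD_v$ and $\PD_e$. This proves \eqref{eq:symbol} with $k=1$, $p=2m$ and $l=0$. For $|\zeta|\ge C|\sigma|$ with $C$ large, $T_1f$ decreases rapidly, and this region can be cut off. We have proved \eqref{eq:nf1}.

For \eqref{eq:nf2}, introduce an independent variable $\nu$ and put
\[
T_2f(\sigma,\zeta,\nu;v,e)=\int f(\zeta-s\nu,s,v,e,\sigma)\,\D s .
\]
The integral \eqref{eq:nf2} is $K=\int e^{\I(\sigma z+\zeta u)}T_2f(\sigma,\zeta,\sigma v;v,e)\,\D\sigma\,\D\zeta$. As $s$ is bounded on the support of $f$,
\[
|T_2f|\le C|\sigma|^{2m+1}\langle(\zeta,\nu)\rangle^{-1},
\]
and $T_2f$ decreases rapidly in $\zeta$ for $|\zeta|\ge C|\nu|$. We also have
\begin{align*}
\PD_\zeta T_2f&=T_2f_\tau, & \PD_\nu T_2f&=-T_2((sf)_\tau),\\
\nu\,T_2f_\tau&=T_2f_s, & \zeta\,T_2f_\tau&=T_2\big(\tau f_\tau+(sf)_s\big),
\end{align*}
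where the second line follows by integration by parts in $s$. So $T_2\mathcal B$ is stable under $\PD_\zeta$ and $\PD_\nu$, under their products with $\zeta$ and $\nu$, and under $\sigma\PD_\sigma$, $\PD_v$ and $\PD_e$. Hence $T_2f$ is a product-type symbol, of order $2m+1$ in $\sigma$ and of order $-1$ in $(\zeta,\nu)$.

Now consider the quantized Legendre transformation
\[
\mathcal LK(z,u,r,e)=\int e^{\I\sigma(z-z'+vr)}|\sigma|^{1/2}K(z',u,v,e)\,\D z'\,\D v\,\D\sigma .
\]
Where the variable dual to $z'$ is nonzero, and in particular on the wave front set of $K$, this is microlocally an elliptic FIO of order zero. Its canonical transformation is given by $z=z'-vr$, $r=-\xi_v/\sigma$ and $\xi_r=\sigma v$. It maps $N^*\{z'=u=0\}$ to $N^*\{z=u=r=0\}$, and $N^*\{z'=v=0\}$ to $N^*\{z=0\}$. These form the model pair with $k=2$. Substituting $\nu=\sigma v$, we get
\[
\mathcal LK=2\pi\int e^{\I(\sigma z+\zeta u+\nu r)}|\sigma|^{-1/2}\,T_2f(\sigma,\zeta,\nu;\nu/\sigma,e)\,\D\sigma\,\D\zeta\,\D\nu .
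\]
Outside a region $|\zeta|+|\nu|\le C|\sigma|$, this amplitude is zero or rapidly decreasing. Inside the region, the substitution $v=\nu/\sigma$ preserves the symbol estimates, because $|\sigma|^{-1}\le C\langle(\zeta,\nu)\rangle^{-1}$. So the amplitude satisfies \eqref{eq:symbol} with $k=2$, $p=2m$ and $l=0$. This proves \eqref{eq:nf2}. \qed

\begin{thebibliography}{99}

\bibitem{A1} G. Ambartsoumian, R. Felea, V. P. Krishnan, C. J. Nolan and E. T. Quinto, \emph{A class of singular Fourier integral operators in synthetic aperture radar imaging}, J. Funct. Anal. \textbf{264} (2013), 246--269.

\bibitem{A2} G. Ambartsoumian, R. Felea, V. P. Krishnan, C. J. Nolan and E. T. Quinto, \emph{Singular FIOs in SAR imaging, II: Transmitter and receiver at different speeds}, SIAM J. Math. Anal. \textbf{50} (2018), 591--621; arXiv:1702.07397.

\bibitem{A3} G. Ambartsoumian, R. Felea, V. P. Krishnan, C. J. Nolan and E. T. Quinto, \emph{Microlocal analysis of Radon transforms over quadric surfaces}, arXiv:2602.12453 (2026).

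\bibitem{CB} M. Cheney and B. Borden, ``Fundamentals of Radar Imaging,'' SIAM, Philadelphia, 2009.

\bibitem{HUV} M. de Hoop, G. Uhlmann and A. Vasy, \emph{Diffraction from conormal singularities}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 351--408.

\bibitem{Fe} R. Felea, \emph{Composition of Fourier integral operators with fold and blowdown singularities}, Comm. Partial Differential Equations \textbf{30} (2005), 1717--1740.

\bibitem{FN} R. Felea and C. J. Nolan, \emph{Monostatic SAR with fold/cusp singularities}, J. Fourier Anal. Appl. \textbf{21} (2015), 799--821.

\bibitem{GU90} A. Greenleaf and G. Uhlmann, \emph{Composition of some singular Fourier integral operators and estimates for restricted X-ray transforms}, Ann. Inst. Fourier \textbf{40} (1990), 443--466.

\bibitem{GU93} A. Greenleaf and G. Uhlmann, \emph{Recovering singularities of a potential from singularities of scattering data}, Comm. Math. Phys. \textbf{157} (1993), 549--572.

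\bibitem{Gu} V. Guillemin, ``Cosmology in $(2+1)$-Dimensions, Cyclic Models, and Deformations of $M_{2,1}$,'' Princeton University Press, 1989.

\bibitem{GuU} V. Guillemin and G. Uhlmann, \emph{Oscillatory integrals with singular symbols}, Duke Math. J. \textbf{48} (1981), 251--267.

\bibitem{Ho} L. H\"ormander, ``The Analysis of Linear Partial Differential Operators, III and IV,'' Springer, Berlin, 1985.

\bibitem{KQ} V. P. Krishnan and E. T. Quinto, \emph{Microlocal aspects of bistatic synthetic aperture radar imaging}, arXiv:1008.0687 (2010).

\bibitem{MU} R. Melrose and G. Uhlmann, \emph{Lagrangian intersection and the Cauchy problem}, Comm. Pure Appl. Math. \textbf{32} (1979), 483--519.

\bibitem{No} C. J. Nolan, \emph{Scattering in the presence of fold caustics}, SIAM J. Appl. Math. \textbf{61} (2000), 659--672.

\bibitem{NC} C. J. Nolan and M. Cheney, \emph{Microlocal analysis of synthetic aperture radar imaging}, J. Fourier Anal. Appl. \textbf{10} (2004), 133--148.

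\bibitem{YYC} C. E. Yarman, B. Yaz{\i}c{\i} and M. Cheney, \emph{Bistatic synthetic aperture radar imaging for arbitrary flight trajectories}, IEEE Trans. Image Process. \textbf{17} (2008), 84--93.

\end{thebibliography}
\end{document}
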